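# Power-law trapping at neutral periodic orbits of the Arnold-Beltrami-Childress map

Claude

*Autonomous unpublished manuscript*

**Abstract.** The evidence for power-law trapping in the volume-preserving Arnold-Beltrami-Childress map has so far been numerical. We prove power-law lower bounds for its Poincaré recurrence statistics $P(t)$ when one amplitude is large. For a dense set of such parameters, $P(t)\ge ct^{-4}$ at all times. For a residual set this bound holds, up to a logarithm, at arbitrarily large times. The average of $P(t)$ over any parameter window in this regime is at least $ct^{-8}$. The trapping is caused by periodic orbits whose multipliers are the three cube roots of unity. We construct these orbits and show that they are dynamically connected to the initial region. No assumption on regular regions, partial barriers, or ergodicity is needed.

## I. Introduction

Chaotic orbits of conservative systems can be held for long times in small parts of phase space. This stickiness is measured by the fraction $P(t)$ of an initial region which needs more than $t$ steps to return. For area-preserving maps with islands, simulations give $P(t)\sim t^{-\gamma}$ [1,2], and Markov models of a hierarchy of partial barriers account for this [3,4].

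Less is known for three-dimensional volume-preserving maps. Das and Bäcker [5] studied the Arnold-Beltrami-Childress (ABC) map [6] at $(A,B,C)=(2,1.5,0.06)$. They found $\gamma\approx1.4$ and traced the long recurrences to resonances near a regular cylinder. Meiss, Miguel, Simó, and Vieiro [7] observed algebraic trapping in another map, near a bubble of tori born from a fixed point with all multipliers on the unit circle, see also [8]. These decay laws were obtained numerically.

Polynomial rates have been proved for area-preserving maps built to have a neutral fixed point [9,10]. For the standard map at large parameters, Duarte [11] proved that homoclinic tangencies occur for a dense set of parameters and elliptic islands for a residual set. In three dimensions, Gonchenko, Meiss, and Ovsyannikov [12] showed that unfolding a tangency of a saddle-focus can produce orbits with all multipliers on the unit circle. This presupposes a tangency and a generic unfolding, and it does not address recurrence times. We know of no proof of power-law trapping for the ABC map.

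In this paper we give such a proof, in the form of lower bounds, for dense and for residual sets of parameters. We use the same statistics as Ref. [5] and allow the same initial region. Two amplitudes may be arbitrarily close to the values used there, while the third must be large. The construction uses the idea of the anti-integrable limit [13], which in three dimensions leaves a one-dimensional correspondence [14], and a steering argument of the type introduced for blenders [15].

Section II prepares the tools: steering of orbits, a reduction to one dimension, and estimates of multipliers. The theorem is stated in Sec. III A. Trapping at a neutral orbit is analyzed in Sec. III B. Such orbits are constructed in Sec. III C, and their remaining properties are verified in Secs. III D and III E. Section IV summarizes the results and their limits.

## II. Arnold-Beltrami-Childress map

The ABC map $F$ acts on $(\mathbb R/2\pi\mathbb Z)^3$ by

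$$
\begin{aligned}
x_{n+1}&=x_n+A\sin z_n+C\cos y_n,\\
y_{n+1}&=y_n+B\sin x_{n+1}+A\cos z_n,\\
z_{n+1}&=z_n+C\sin y_{n+1}+B\cos x_{n+1}.
\end{aligned}\tag{1}
$$

We denote the large amplitude by $K$ and treat two cases together.

| Case | $(K,a,b)$ | $(\varphi_n,p_n,q_n)$ | Square $\Sigma$ |
|---|---|---|---|
| I | $(C,A,B)$ | $(y_n,z_n,x_{n+1})$ | $y=\frac\pi2,\ -\frac\pi2\le z\le\frac\pi2,\ \pi\le x\le2\pi$ |
| II | $(A,B,C)$ | $(z_n,x_{n+1},y_{n+1})$ | $z=\frac\pi2,\ -\frac\pi2\le x\le\frac\pi2,\ \pi\le y\le2\pi$ |

With $w=(p,q)$, Eq. (1) becomes in both cases

$$
\Phi_+(w_n)=\Phi_-(w_{n-1})+Ke(\varphi_n),\qquad \varphi_{n+1}=\varphi_n+H(w_n),\tag{2}
$$

where

$$
\begin{aligned}
\Phi_+(w)&=(p,\ q-a\sin p),& e(\varphi)&=(\sin\varphi,\cos\varphi),\\
\Phi_-(w)&=(p+b\cos q,\ q),& H(w)&=a\cos p+b\sin q .
\end{aligned}
$$

The map of states $(w_{n-1},\varphi_n)\mapsto(w_n,\varphi_{n+1})$ is conjugate to $F$.

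We fix $a>0$ and a compact interval $I\subset(0,a)$, and vary $\lambda=(b,K)$ with $b\in I$ and $K>K_0$. The initial region $\Lambda$ is any nonempty open set whose closure is disjoint from $\Sigma$.

The proof uses small constants $\vartheta$, $r$, $1/\Gamma$, $\rho$, $1/K_0$. They are chosen in this order, each sufficiently small given the preceding ones, uniformly in $b\in I$. Unless stated otherwise, $M$ and the constants in $O(\cdot)$ depend only on $a,I,\Lambda,\vartheta$. The symbol $\varepsilon$ denotes a bound which tends to zero with $\rho$ and $1/K_0$. Both $M$ and $\varepsilon$ may change from line to line, and neither depends on the length of the orbits considered.

### A. Folds and itinerary

The orbits we construct stay near $\varphi=\pi/2$, and hence near the curve $H=0$. For $\pi\le q\le2\pi$ this curve has two branches,

$$
p=G_\pm(q)=\pm\arccos\!\big(-\tfrac ba\sin q\big),
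$$

on which $|p|\le\pi/2$ and $|a\sin p|\ge\sqrt{a^2-b^2}$. As Lemma 2 will make precise, Eq. (2) then reduces to $G(q_n)\approx G(q_{n-1})+b\cos q_{n-1}+\text{const}$. The derivatives of the two sides are

$$
g=\frac{b\cos q}{a\sin p},\qquad h=g-b\sin q .
$$

We call their zeros folds.

On both branches $g$ vanishes at $q=3\pi/2$, where $h=b$. Let $w^{\rm u}$ be this point on the upper branch. There $G_+''=2\kappa$ with $\kappa=b/(2\sqrt{a^2-b^2})>0$.

On the upper branch with $\pi<q<3\pi/2$, the condition $h=0$ is equivalent to

$$
b^2\sin^4q-(a^2+1)\sin^2q+1=0 .
$$

As a quadratic in $\sin^2q$, the left side is positive at $0$ and negative at $1$. So $h$ has a simple zero $w^{\rm s}$, and there $g=b\sin q\ne0$.

We choose three more points on the curve. The contracting point $w^{\rm c}$ is close to $w^{\rm s}$ and has $|h|=\vartheta$. The expanding points $w^\pm$, one on each branch, are close to $q=3\pi/2$ and have $|g|=\vartheta$. For integers $\ell'\ge\ell$, let $\bar w_n=(\bar p_n,\bar q_n)$ be the periodic itinerary

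$$
w^{\rm u},\ \underbrace{w^{\rm c},\dots,w^{\rm c}}_{\ell'},\ \underbrace{w^-,\dots,w^-}_{\ell},\ w^{\rm s},\ \underbrace{w^{\rm c},\dots,w^{\rm c}}_{\ell'},\ \underbrace{w^+,\dots,w^+}_{\ell}\tag{3}
$$

of period $L=2(\ell+\ell'+1)$, with $\bar w_0=w^{\rm u}$ and $\bar w_{L/2}=w^{\rm s}$. We write $G_n$ for the branch of $\bar w_n$, and $g_n,h_n$ for the values of $g,h$ at $\bar w_n$. Thus $|g_n|\ge1/M$ unless $n\equiv0$, and $|h_n|\ge1/M$ unless $n\equiv L/2$, modulo $L$.

We also need

$$
v_\pm(w,\varphi)=D\Phi_\pm(w)^{-1}e'(\varphi),\qquad g_\pm(w,\varphi)=DH(w)\,v_\pm(w,\varphi).
$$

Direct computation gives

$$
g_+=-a\sin p\cos\varphi+b\cos q\,(a\cos p\cos\varphi-\sin\varphi),
$$

and at $\varphi=\pi/2$,

$$
g_+=-a\,g\sin p,\qquad g_-=-a\,h\sin p .\tag{4}
$$

### B. Steering of orbits

A continuum is a compact connected set.

**Lemma 1.**

(a) *There is an orbit segment with $|w_n-\bar w_n|\le M\rho$ for $0\le n\le L$ and $|\varphi_n-\pi/2|\le\rho$ for $1\le n\le L$.*

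(b) *Consider a continuum of states on which $w$ stays within $r$ of some point, $|\varphi-\pi/2|\le r$, and $\varphi$ covers an interval of length $\rho$. Then one of these states later enters $\Lambda$.*

*Proof.* For large $K$ the arc $Ke(J)$ is $\rho$-dense modulo $2\pi$ for every interval $J$ of length $\rho/2$. To see this, fix finitely many angles with irrational tangent such that the middle half of every such $J$ contains one. A sufficiently long straight segment in any of the corresponding directions $e'$ is $\rho/2$-dense. The arc follows such a segment up to $O(1/K)$.

We now describe one step. Take a continuum of states within $\eta$ of $(\bar w,\bar\varphi)$, with $\eta\ge\rho$ small, on which $\varphi$ covers an interval of length $\rho$. Let $w^\dagger$ be a target with $g_+(w^\dagger,\bar\varphi)\ne0$. Choose $\varphi_*$ in the middle half of the interval such that $\Phi_-(\bar w)+Ke(\varphi_*)$ is within $\rho$ of $\Phi_+(w^\dagger)$ modulo $2\pi$.

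By the cut-wire theorem [16], there is a subcontinuum on which $\varphi=\varphi_*+\theta\eta/K$ with $\theta$ filling a prescribed interval $[-\theta_0,\theta_0]$. Its image satisfies

$$
\begin{aligned}
w'&=w^\dagger+\theta\eta\,v_+(w^\dagger,\bar\varphi)+O(\eta+\theta_0^2\eta^2),\\
\varphi'&=\bar\varphi+H(w^\dagger)+\theta\eta\,g_+(w^\dagger,\bar\varphi)+O(\eta+\theta_0^2\eta^2).
\end{aligned}
$$

Take $\theta_0$ large, depending only on $|g_+|$. Then the image is within $M\eta$ of $(w^\dagger,\bar\varphi+H(w^\dagger))$, and $\varphi'$ covers the interval of radius $\eta$ around $\bar\varphi+H(w^\dagger)$.

(a) Apply this step to graphs $w(\varphi)$ over $|\varphi-\pi/2|\le\rho$ with slope at most $M'$, using $\eta=M'\rho$. Start with the constant graph $w=\bar w_0$ and use the targets $\bar w_1,\dots,\bar w_{L-1}$. At these $H=0$ and $|g_+|\ge1/M$. Along a graph,

$$
\frac{d(w',\varphi')}{d\varphi}=K\,(v_+,g_+)(w',\varphi)+O(M').
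$$

If $M'\ge1+2\max|v_+|/|g_+|$ over the targets, each image therefore contains a graph of the same kind. So $\eta$ does not grow. At the last target $\bar w_L$ only the choice of $\varphi_*$ is needed.

(b) Choose targets $w^{(1)},\dots,w^{(k)}$ and angles $\varphi^{(1)}=\pi/2$, $\varphi^{(i+1)}=\varphi^{(i)}+H(w^{(i)})$, such that $w^{(k-1)},\varphi^{(k)},w^{(k)}$ define a point of $\Lambda$. This is possible because the values of $H$ fill an interval around zero, so that the first $k-2$ targets can produce any $\varphi^{(k-1)}$.

For every $\varphi$ the function $g_+(\cdot,\varphi)$ is analytic and not identically zero. Small successive changes of the targets therefore give $g_+(w^{(i)},\varphi^{(i)})\ne0$ for all $i$. Apply the step $k$ times, starting with $\eta=O(r)$. The final error is $O(r)$, so for small $r$ we reach $\Lambda$. The same targets work for nearby $b$, and $I$ is compact. ∎

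### C. Reduction to one dimension

Near the itinerary we lift Eq. (2) to the real line,

$$
p_n-p_{n-1}-b\cos q_{n-1}-K\sin\varphi_n+2\pi k_n=0,\tag{5a}
$$
$$
q_n-q_{n-1}-a\sin p_n-K\cos\varphi_n+2\pi m_n=0,\tag{5b}
$$
$$
\varphi_{n+1}-\varphi_n-H(w_n)=0,\tag{5c}
$$

with given integers $k_n,m_n$ satisfying $|2\pi m_n|\le2\rho K$. For a bounded sequence $X$ put

$$
\hat X_n=\sum_j(2\Gamma)^{-|j-n|}|X_j| .
$$

**Lemma 2.** *Let $|q_n-\bar q_n|\le2r$ for all $n\in\mathbb Z$. Then Eqs. (5b,c) have a unique solution $(p,\varphi)$ with $|\varphi_n-\pi/2|\le5\rho$ and with $p_n\in\pm(0,\pi)$ according to the branch $G_n$. It depends smoothly on $(q,\lambda)$, and $|\varphi_n-\pi/2|\le3\rho$. The left side of Eq. (5a) becomes*

$$
E_n(q,\lambda)=G_n(q_n)-G_{n-1}(q_{n-1})-b\cos q_{n-1}-K+R_n(q,\lambda).\tag{6}
$$

*For variations $X$ of $q$ and $\delta$ of $\lambda$,*

$$
|DR_n[X,\delta]|\le\varepsilon(\hat X_n+|\delta|),\qquad |D_q^2R_n[X,X]|\le\varepsilon\hat X_n^2 .\tag{7}
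$$

*If another pair $(p,\varphi)$ in the same range solves Eqs. (5b,c) up to small errors $f_n$, its left side of Eq. (5a) differs from $E_n$ by at most $M\Gamma\hat f_n$.*

*Proof.* Put $\Delta_n=\varphi_{n+1}-\varphi_n$ and $c_n=q_n-q_{n-1}-a\sin p_n+2\pi m_n$. The equations read

$$
p_n=\pm\arccos\frac{\Delta_n-b\sin q_n}{a},\qquad \varphi_n=\arccos\frac{c_n}{K}.
$$

Both arguments stay away from $\pm1$. This defines a contraction of the sequences $\varphi$, with constant $M/K$ and with image in $|\varphi_n-\pi/2|\le3\rho$.

Let $Y_n$ be the sum of the absolute variations of $p_n$ and $K\varphi_n$. It satisfies $Y_n\le(M/K)Y_{n+1}+s_n$ with a source $s_n$. For first derivatives $s_n=O(|X_n|+|X_{n-1}|+|\delta|)$, and for the errors in the last statement $s_n=O(f_n)$. Summing the geometric series gives $Y_n=O(\Gamma\hat X_n+|\delta|)$ and $Y_n=O(\hat f_n)$, respectively. This proves the last statement.

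Second derivatives obey the same inequality with $s_n=O(\Gamma^2\hat X_n^2)$. Since $K\gg\Gamma^2$, they are $O(\Gamma^2\hat X_n^2)$ as well.

Up to a constant,

$$
R_n=[p_n-G_n(q_n)]-[p_{n-1}-G_{n-1}(q_{n-1})]+K-\sqrt{K^2-c_n^2}.
$$

Here $p_n-G_n(q_n)$ is a smooth function of $(q_n,b,\Delta_n)$ which vanishes at $\Delta_n=0$. Moreover $\Delta_n=O(\rho)$ and $c_n/K=O(\rho)$. Every term in the derivatives of $R_n$ therefore carries a factor $\rho$ or $1/K$, which gives Eq. (7). ∎

Thus the orbits near the itinerary are the solutions of $E(q,\lambda)=0$.

### D. Multipliers

Consider an $L$-periodic sequence $(w_n,\varphi_n)$ within $\varepsilon$ of $(\bar w_n,\pi/2)$, not necessarily an orbit. Let $J_n$ be the matrix of the linearized Eq. (2) at step $n$, so that $\det J_n=1$. The product $J_L\cdots J_1$ has characteristic polynomial $\nu^3-\tau\nu^2+\sigma\nu-1$, where $\tau$ is its trace and $\sigma$ is the trace of its inverse.

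**Lemma 3.** *There are continuous functions $T_1,T_2$ of the sequence and of $\lambda$, vanishing exactly when $\tau$ and $\sigma$ do, respectively, such that*

$$
T_1=g_+(w_0,\varphi_0)+O(1/K),\qquad T_2=g_-(w_{L/2},\varphi_{L/2+1})+O(1/K).
$$

*Proof.* We have $J_n=K\,(v_+,g_+)^{\sf T}d\varphi+O(1)$, evaluated at $(w_n,\varphi_n)$. By Eq. (4), $|g_+|\ge1/M$ for $0<n<L$. Put $\Pi=J_{L-1}\cdots J_1$.

Consider a row vector $(l_w,l_\varphi)$ with $|l_w|\le M|l_\varphi|/K$ and $l_\varphi\neq0$. Right multiplication by one of these factors gives a $w$ component $O(|l_\varphi|)$ and a $\varphi$ component $l_\varphi(Kg_++O(1))$. For suitable $M$ the condition is thus preserved. Hence $\Pi_{\varphi\varphi}\ne0$ and $\Pi_{\varphi w}=O(\Pi_{\varphi\varphi}/K)$, and the same holds for partial products.

Adding a factor on the left of a partial product $\Pi'$ gives

$$
\|J_n\Pi'\|=O(K|\Pi'_{\varphi\varphi}|+\|\Pi'\|),\qquad (J_n\Pi')_{\varphi\varphi}=Kg_+\Pi'_{\varphi\varphi}+O(\|\Pi'\|).
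$$

By induction, $\|\Pi\|=O(|\Pi_{\varphi\varphi}|)$. Consequently

$$
\tau=\operatorname{tr}(J_0\Pi)=K\Pi_{\varphi\varphi}\,[g_+(w_0,\varphi_0)+O(1/K)],
$$

and we set $T_1=\tau/(K\Pi_{\varphi\varphi})$.

In the variables $(w_n,\varphi_n)$ the backward step has the matrix $K(-v_-,g_-)^{\sf T}d\varphi+O(1)$, evaluated at $(w_{n-1},\varphi_n)$. The same argument gives $T_2$. ∎

## III. Stickiness and power-law trapping

### A. Poincaré recurrence statistics $P(t)$

For integer $t\ge0$ the recurrence statistics is

$$
P_\lambda(t)=\frac{\operatorname{vol}\{u\in\Lambda:\ F^ju\notin\Lambda\ \text{for}\ 1\le j\le t\}}{\operatorname{vol}\Lambda}.
$$

**Theorem.** *Let $a$, $I$, and $\Lambda$ be as in Sec. II, in Case I or II. There is $K_0$ such that $\mathcal O=\operatorname{int}I\times(K_0,\infty)$ contains a dense set $\mathcal D$ with the following property. For every $\lambda_*\in\mathcal D$ there is $c>0$ such that*

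$$
P_\lambda(t)\ge c\,t^{-4}\qquad\text{whenever }t\ge1\text{ and }|\lambda-\lambda_*|\le c\,t^{-2}.\tag{8}
$$

**Corollary.**

1. *For $\lambda\in\mathcal D$ one has $P_\lambda(t)\ge ct^{-4}$ for all $t\ge1$.*
2. *For $\lambda$ in a residual subset of $\mathcal O$ one has $\limsup_{t\to\infty}t^4(\ln t)P_\lambda(t)=\infty$.*
3. *For every nonempty open $\mathcal U\subset\mathcal O$ there is $c>0$ with $\int_{\mathcal U}P_\lambda(t)\,d\lambda\ge ct^{-8}$ for all $t\ge1$.*

*Proof.* The first statement is Eq. (8) at $\lambda=\lambda_*$. For the second, take the union of the open disks in Eq. (8) over all $\lambda_*\in\mathcal D$ and all $t\ge k$ with $c\ln t\ge k$. This set is open and dense, and we intersect over $k$. For the third, integrate Eq. (8) over a disk in $\mathcal U$ with radius proportional to $t^{-2}$. ∎

The initial region of Ref. [5] lies in $|z-\pi|\le1$ and is therefore allowed in both cases. Case I covers $A=2$, $B$ near $1.5$, and large $C$. Case II covers $B=1.5$, $C$ near $0.06$, and large $A$.

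To prove the theorem, fix $\lambda_*$ and let $\mathcal A=\bigcup_{j\ge0}F^{-j}\Lambda$ be the open set of points which reach $\Lambda$ at this parameter. We call a point $o=F^Lo$ *neutral* if its orbit avoids $\overline\Lambda$ and the following hold.

- **(N1)** The eigenvalues of $DF^L(o)$ are $1$ and $e^{\pm2\pi\mathrm i/3}$.
- **(N2)** If $e_0$ is the eigenvector for $1$, then $D^2F^L(o)[e_0,e_0]$ has a nonzero component along $e_0$ in the eigenbasis.
- **(N3)** There is a neighborhood $U$ of $o$ such that every continuum $\mathcal W\subset U$ with $o\in\mathcal W$, $\mathcal W\ne\{o\}$, and $F^{-3L}\mathcal W\subset\mathcal W$ meets $\mathcal A$.

The theorem follows from two propositions.

**Proposition 1.** *If $F$ has a neutral point at $\lambda_*$, then Eq. (8) holds.*

**Proposition 2.** *The parameters with a neutral point are dense in $\mathcal O$.*

### B. Long-trapped orbits

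Here we prove Proposition 1. Orbits starting at distance $1/N$ from $o$ stay nearby for a time of order $N$. The main point is that a fixed fraction of them reaches $\Lambda$. In this subsection all constants may depend on the neutral orbit.

Let $S=F^{3L}$. Choose coordinates $(s,\zeta)\in\mathbb R\times\mathbb C$ centered at $o$ in which $DF^L(o)$ rotates $\zeta$ by $2\pi/3$. At $\lambda_*$ the linear part of $S$ is the identity. Its quadratic part commutes with the rotation, because $S$ commutes with $F^L$. It is divergence free, and by (N2) its $s^2$ coefficient is nonzero. After rescaling $s$,

$$
s'=s+s^2+\alpha_1|\zeta|^2+\dots,\qquad \zeta'=\zeta+(-1+\mathrm i\alpha_2)s\zeta+\alpha_3\bar\zeta^2+\dots,\tag{9}
$$

with $\alpha_1,\alpha_2$ real. The omitted terms are $O(|(s,\zeta)|^3+|\lambda-\lambda_*|)$, and their derivatives are $O(|(s,\zeta)|^2+|\lambda-\lambda_*|)$.

*Passage near $o$.* Fix small $\eta,s_*>0$. Let $N$ be large and $|\lambda-\lambda_*|\le\eta^2N^{-2}$, and put

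$$
V=\Big\{\tfrac1N\le s\le\tfrac2N,\ |\zeta|\le\tfrac\eta N\Big\},\qquad V'=\Big\{\tfrac1{2N}\le s\le\tfrac4N,\ |\zeta|\le\tfrac{2\eta}N\Big\}.
$$

As long as $s_n\le s_*$, an orbit of $S$ starting in $V'$ satisfies

$$
\tfrac12s_n^2\le s_{n+1}-s_n\le2s_n^2,\qquad |\zeta_n|\le3\eta/N+Ms_n^2 .\tag{10}
$$

This follows by induction. The second inequality makes $|\zeta_n|/s_n$ small. Equation (9) then gives the first inequality, and also $|\zeta_{n+1}|\le|\zeta_n|+M(s_n^3+\eta^2N^{-2})$. Since $1/s_n$ decreases by an amount between $1/3$ and $2$ per step, there are at most $6N$ steps. Together with $s_n^3\le s_{n+1}^2-s_n^2$ this closes the induction.

By Eq. (10), the quantities $\iota_n=|\zeta_n|+s_n^2+N^{-2}/s_n$ have a sum bounded independently of $N$. Along the orbit,

$$
\|DS\|\le1+2s_n+O(\iota_n),\qquad \ln(s_{n+1}/s_n)=s_n+O(\iota_n).
$$

Therefore

$$
\|DS^n\|\le M(s_n/s_0)^2\le MN^2.\tag{11}
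$$

*Connection to $\Lambda$.* For $u\in V$ the segment from $u$ to $Su$ has length $O(N^{-2})$. Its images join to form a curve, which we stop when $s$ first equals $s_*/2$.

There is $d>0$ such that, for all large $N$ and all allowed $\lambda$ and $u$, this curve contains a point at distance at least $2d$ from the complement of $\mathcal A$. Otherwise a sequence of such curves with $N\to\infty$ has a Hausdorff limit $\mathcal W$ disjoint from $\mathcal A$. This limit is a continuum in $\{|\zeta|\le s\le s_*/2\}\subset U$ joining $o$ to $s=s_*/2$. It satisfies $S^{-1}\mathcal W\subset\mathcal W$ at $\lambda_*$, because the initial segments shrink to $o$. This contradicts (N3).

Write the point found in this way as $S^nu'$, with $u'$ on the initial segment. By Eq. (11), a ball of radius $d'N^{-2}$ around $u'$ is mapped by $S^n$ to within $d$ of it, for a small fixed $d'$. Here Eq. (11) applies throughout the ball by continuity, since the deviations stay below $s_*/4$.

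The points at distance at least $d$ from the complement of $\mathcal A$ form a compact subset of $\mathcal A$. They enter $\Lambda$ within a bounded time, also for $\lambda$ near $\lambda_*$. On the other hand, Eq. (10) keeps the ball near $o$ for at least $N/16$ iterates of $S$. So every point of the ball first enters $\Lambda$ at a time between $N/16$ and $MN$.

*Volume estimate.* Every $u\in V$ is within $O(N^{-2})$ of such a ball. Letting $u$ range over a grid whose spacing is a large multiple of $N^{-2}$, we obtain disjoint balls of total volume at least $c\operatorname{vol}V\ge c'N^{-3}$.

By the identity underlying Kac's formula [17], the points which first enter $\Lambda$ at time $j\ge0$ have volume $P_\lambda(j)\operatorname{vol}\Lambda$. Since $P_\lambda$ is nonincreasing, taking $N=16t$ gives

$$
MN\,P_\lambda(t)\operatorname{vol}\Lambda\ge c'N^{-3}.
$$

This is Eq. (8) for large $t$. Decreasing $c$ covers the remaining times. ∎

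### C. Construction of neutral orbits

We turn to Proposition 2. Fix $\lambda_0\in\mathcal O$ and define the itinerary (3) at this parameter. Let $\ell$ be arbitrarily large. The length $\ell'\ge\ell$ is fixed in Sec. III D and plays no role here.

Take the orbit segment of Lemma 1(a), read off its integers $k_n,m_n$, and repeat the data for $1\le n\le L$ periodically. The resulting sequence solves Eqs. (5), except for errors $O(\rho)$ at $n\equiv0,1$. Call its $q$ component $q^\circ$. Let $d_n$ be the distance of $n$ from the fold sites $\frac L2\mathbb Z$, and put

$$
W_n=\max(2^{-d_n},2^{-\ell}).
$$

By Lemma 2, $|E_n(q^\circ,\lambda_0)|\le\varepsilon W_n$.

Fix $\varepsilon$ as a bound for $\rho$, $1/K$, and the errors so far, and put $r_1=\sqrt\varepsilon$. We look for $q=q^\circ+X$ and $\lambda=\lambda_0+\delta$, with $X$ periodic, in the compact convex set

$$
|X_0|,\ |X_{L/2}|\le r_1,\qquad |X_n|\le M_1r_1W_n,\qquad |\delta|\le r_12^{-\ell}.\tag{12}
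$$

On this set, for large $\ell$, Lemmas 2 and 3 and Eq. (4) give

$$
\begin{aligned}
E_n&=g_nX_n-h_{n-1}X_{n-1}+\beta_n\cdot\delta+O(\varepsilon)W_n,\\
T_1&=-bX_0+O(\varepsilon),\qquad T_2=\alpha X_{L/2}+O(\varepsilon).
\end{aligned}\tag{13}
$$

Here $\alpha\ne0$ because the zero of $h$ is simple, and $\beta_n$ is the gradient in $(b,K)$ of the explicit part of Eq. (6).

There are two junctions $j_\pm$, the first sites of the two expanding stretches. At these, $|g_j|=|h_{j-1}|=\vartheta$ and $W_j=W_{j-1}=2^{-\ell}$. Since $\partial_bG=\sin q/(a\sin p)$,

$$
\beta_{j_\pm}=\Big(\beta^{\rm c}\mp\frac1{\sqrt{a^2-b^2}}+O(\vartheta),\ -1\Big),
$$

where $\beta^{\rm c}$ depends only on $w^{\rm c}$ and is bounded. The matrix $\mathsf B$ with these two rows thus has an inverse bounded independently of $\vartheta$. This is the reason for using both branches.

Define a continuous map on the set (12) by

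$$
\begin{aligned}
X_n&\mapsto X_n-E_n/g_n&&\text{at contracting sites},\\
X_n&\mapsto X_n+E_{n+1}/h_n&&\text{at expanding sites},\\
\delta&\mapsto\delta-\mathsf B^{-1}(E_{j_+},E_{j_-}),\\
X_0&\mapsto X_0+T_1/b,\\
X_{L/2}&\mapsto X_{L/2}-T_2/\alpha .
\end{aligned}
$$

Each of the $L$ equations $E_n=0$ is used exactly once. The divisors $g_n,h_n$ are bounded away from zero independently of $\vartheta$.

In the first two lines, the neighboring variable in Eq. (13) either has a coefficient of size $\vartheta$ or belongs to a fold site, where it is at most $r_1$. So there is $M_0$, independent of $\vartheta$ and $M_1$, such that the new values obey

$$
\begin{aligned}
|X_n|&\le\big[M_0(1+\vartheta M_1)r_1+O(\varepsilon)\big]W_n,\\
|\delta|&\le\big[M_0\vartheta M_1r_1+O(\varepsilon)\big]2^{-\ell}.
\end{aligned}
$$

The new values at the fold sites are $O(\varepsilon)$. Take $M_1=2M_0+1$, and $\vartheta$ so small that $M_0M_1\vartheta\le1/2$. Since $\varepsilon\ll r_1$, the set (12) is mapped into itself.

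Brouwer's theorem gives a fixed point $(q^*,\lambda_*)$, at which $E=0$ and $\tau=\sigma=0$. This is a periodic orbit $(w_n^*,\varphi_n^*)$ with characteristic polynomial $\nu^3-1$, so (N1) holds. It stays close to $\Sigma$ and hence avoids $\overline\Lambda$. Finally $|\lambda_*-\lambda_0|\le2^{-\ell}$, which is arbitrarily small.

From now on $\lambda=\lambda_*$, and $\varepsilon$ is enlarged so that the orbit is within $\varepsilon$ of the itinerary. It remains to verify (N2) and (N3).

### D. Isolation of the orbit

We show that no other orbit stays near the periodic one for all times. The reason is that the quadratic term at the fold $w^{\rm u}$ has a definite sign and dominates all other nonlinear terms.

For $\sup|X_n|\le r$, Lemma 2 gives

$$
E_n(q^*+X)=g_nX_n-h_{n-1}X_{n-1}+O(r)(|X_n|+|X_{n-1}|)+O(\varepsilon)\hat X_n .
$$

Dividing by $g_n$ we find

$$
|X_n|\le\mu_n|X_{n-1}|+\varepsilon\hat X_n+M|E_n|,\qquad n\notin L\mathbb Z .\tag{14}
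$$

Here $\mu_n=1/4$ if $\bar w_{n-1}=\bar w_n=w^{\rm c}$, and otherwise $\mu_n=\mu$ with a constant $1\le\mu\le M$. The same inequality holds with $E$ replaced by $\mathcal LX$, where $\mathcal L=D_qE(q^*)$.

*Weights.* Take $\Gamma\ge2\mu$. Call a sequence $\Omega\ge0$ admissible if

$$
2\mu_n\Omega_{n-1}\le\Omega_n\le\Gamma\Omega_{n-1}\qquad\text{for all }n.
$$

Then $\hat\Omega_n\le3\Omega_n$ and $\Omega_{n-1}\le2\Omega_n$. Sums of admissible sequences, and their shifts by $L$, are admissible. Examples are $\Gamma^n$ and

$$
\omega^\circ_n=\begin{cases}\Gamma^n,&n\le0,\\ \prod_{j=1}^n2\mu_j,&n>0,\end{cases}\qquad\qquad \omega_n=\sum_m\omega^\circ_{n-mL}.
$$

We now fix $\ell'\ge\ell$ such that $2^{1-\ell'}(2\mu)^{\ell+3}\le1/(4\Gamma)$. The contracting stretches then outweigh the expanding ones. Hence $\omega^\circ$ decays exponentially in both directions, and the periodic weight $\omega$ satisfies

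$$
\omega_n\le M,\qquad\omega_0\ge1,\qquad\omega_{-1}\le3/\Gamma .\tag{15}
$$

We will use the following comparison principle. Let $X$ be bounded and $\Omega$ admissible. Suppose that $|X_n|\le\Omega_n$ on $L\mathbb Z$, and that $|X_n|\le\mu_n|X_{n-1}|+\varepsilon\hat X_n+\Omega_n$ elsewhere. Then

$$
|X_n|\le4\Omega_n\qquad\text{for all }n.\tag{16}
$$

Indeed, after adding an arbitrarily small multiple of $\omega$ to $\Omega$, the number $Z=\sup|X_n|/\Omega_n$ is finite. It satisfies $Z\le Z/2+3\varepsilon Z+1$.

*The adjoint solution.* Prescribe periodic values $(\mathcal LX)_n=f_n$ for $n\notin L\mathbb Z$, together with $X_0=0$. By Eq. (16) this finite linear system has a unique periodic solution. It obeys $|X_n|\le M\|f\|\omega_n$, where $\|f\|=\max|f_n|/\omega_n$.

Define a periodic sequence $\psi$ by $\psi_0=1$ and $(\mathcal LX)_0=-\sum_{n=1}^{L-1}\psi_nf_n$. By Eq. (15), $|(\mathcal LX)_0|\le(M/\Gamma+\varepsilon)\|f\|$. Therefore

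$$
\sum_{n=1}^{L-1}|\psi_n|\,\omega_n\le M/\Gamma+\varepsilon .\tag{17}
$$

The multiplier $1$ provides a periodic solution $X^0$ of $\mathcal LX^0=0$. It is nonzero because the variation of $q$ determines those of $p$ and $\varphi$. By Eq. (16), $X^0_0\ne0$. Every periodic sequence is thus a multiple of $X^0$ plus a sequence vanishing at $0$, so $\psi$ annihilates the whole periodic range of $\mathcal L$. Equivalently,

$$
\sum_{n\in\mathbb Z}\psi_n\,\frac{\partial E_n}{\partial q_j}(q^*)=0\qquad\text{for all }j.\tag{18}
$$

**Lemma 4.** *If $\sup|X_n|\le r$ and $E(q^*+X)=0$, then $X=0$. Moreover, (N2) holds.*

*Proof.* Put $\xi_m=X_{mL}$ and

$$
\Omega_n=\sum_m|\xi_m|\,\omega^\circ_{n-mL},\qquad\Theta_n=\sum_m\xi_m^2\,\omega^\circ_{n-mL}.
$$

By Eqs. (14) and (16), $|X_n|\le4\Omega_n$. The Cauchy-Schwarz inequality gives $\Omega_n^2\le\omega_n\Theta_n$. By Eqs. (6), (7), and (15), the remainder $\mathcal N=E(q^*+X)-\mathcal LX$ therefore satisfies

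$$
|\mathcal N_n|\le M\Theta_n,\qquad \mathcal N_{mL}=\kappa\xi_m^2+O(r+1/\Gamma+\varepsilon)\,\Theta_{mL}.\tag{19}
$$

Multiply $\mathcal LX+\mathcal N=0$ by $\psi_n\chi_n$, with $\chi_n=e^{-|n|/T}$, and sum over $n$. Put $Z_T=\sum_m\chi_{mL}\xi_m^2$. We use $\chi_n\le\chi_{mL}e^{|n-mL|/T}$ and the exponential decay of $\omega^\circ$. For large $T$, Eqs. (17) and (19) then give

$$
\sum_n\psi_n\chi_n\mathcal N_n\ge\big[\kappa-O(r+1/\Gamma+\varepsilon)\big]Z_T\ge\tfrac\kappa2Z_T .
$$

In the linear term, Eq. (18) allows us to replace $\chi_n$ by $\chi_n-\chi_j$ in the coefficient of $X_j$. The derivatives $\partial E_n/\partial q_j$ decay exponentially in $|n-j|$. Hence

$$
\Big|\sum_n\psi_n\chi_n(\mathcal LX)_n\Big|\le\frac{c_1}T\sum_j\chi_j|X_j|\le\frac{c_2}{T}\sum_m\chi_{mL}|\xi_m|\le c_3\sqrt{Z_T/T},
$$

with constants independent of $T$. Thus $Z_T\to0$ as $T\to\infty$. This forces $\xi=0$, and hence $X=0$.

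The bound $|X_n|\le4\Omega_n$, and with it Eq. (19), also holds for small multiples of $X^0$. Together with Eq. (17) this shows

$$
\sum_{n=0}^{L-1}\psi_n\,D_q^2E_n(q^*)[X^0,X^0]\ne0 .\tag{20}
$$

If (N2) failed, there would be a curve $u(\theta)=o+\theta e_0+\theta^2e_1$ with $F^Lu(\theta)-u(\theta)=O(\theta^3)$. Repeat its orbit segment periodically. By Lemma 2 this gives $q(\theta)=q^*+\theta X^0+O(\theta^2)$ with $E(q(\theta))=O(\theta^3)$. Applying $\psi$ to the terms of order $\theta^2$ contradicts Eq. (20). ∎

### E. Escape to the initial region

To verify (N3), let $\mathcal W$ be a continuum as described there. Its backward iterates stay near the periodic orbit. Each point of $\mathcal W$ thus defines a real solution of Eqs. (5), with the integers of the periodic orbit, which we continue to all future times. Call this solution *$n$-close* if

$$
|w_j-w_j^*|\le r\ \ (j\le n),\qquad|\varphi_j-\varphi_j^*|\le\rho\ \ (j\le n+1).\tag{21}
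$$

If $U$ is small, all points of $\mathcal W$ are $1$-close.

We first show that an $n$-close solution satisfies the first condition strictly. Put $X_j=q_j-q_j^*$ for $j\le n$ and $X_j=0$ for $j>n$. Use the actual $(p_j,\varphi_j)$ for $j\le n$, and the solution from Lemma 2 for $j>n$. The only error in Eqs. (5b,c) is then $O(\rho)$, at $j=n$. Hence

$$
|E_j(q^*+X)|\le\varepsilon\Gamma^{j-n}\qquad(j\le n).
$$

With $\bar\xi=\sup_m|X_{mL}|\le r$, the comparison principle gives

$$
|X_j|\le4\big(\bar\xi\,\omega_j+\varepsilon\Gamma^{j-n}\big).
$$

In particular $|X_{mL-1}|\le M/\Gamma+\varepsilon$ for $mL\le n$. Equation (6) at the fold site $mL$ now yields

$$
\tfrac\kappa2X_{mL}^2\le M/\Gamma+\varepsilon .
$$

Therefore $|X_j|\le M(1/\Gamma+\varepsilon)^{1/2}$ for all $j$. By Eq. (5c), the same bound holds for $|p_j-p_j^*|$ with $j\le n$. Since $\Gamma$ is chosen after $r$, we obtain $|w_j-w_j^*|<r$.

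By Lemma 4, a point of $\mathcal W$ other than $o$ cannot be $n$-close for all $n$. Let $n$ be the first index for which some point of $\mathcal W$ is not $n$-close. The $n$-close points form a proper closed subset of $\mathcal W$. By the boundary bumping theorem [16], its component containing $o$ reaches the boundary of this subset in $\mathcal W$.

At such a boundary point one of the two last conditions in Eq. (21) is an equality. We have just excluded this for $w_n$, so $|\varphi_{n+1}-\varphi_{n+1}^*|=\rho$. On this component the states $(w_n,\varphi_{n+1})$ therefore satisfy the hypotheses of Lemma 1(b), and one of them enters $\Lambda$.

This proves (N3) and completes the proofs of Proposition 2 and of the theorem. ∎

## IV. Summary and outlook

We have proved power-law lower bounds on the Poincaré recurrence statistics of the ABC map with one large amplitude. They hold at all times for a dense set of parameters, at arbitrarily large times for a residual set, and on average in every parameter window. For these dense and residual sets, $P(t)$ is not bounded by any finite sum of exponentials or by a stretched exponential. If it has an asymptotic exponent there, then $\gamma\le4$.

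The mechanism differs from the approach to a regular cylinder described in Ref. [5]. Two folds of a one-dimensional correspondence cancel the strong expansion and the strong contraction along a periodic orbit. This orbit holds a volume of order $t^{-3}$ for a time of order $t$, and a fixed fraction of that volume reaches the initial region.

The results have definite limits. The threshold $K_0$ has not been computed, and the point $(A,B,C)=(2,1.5,0.06)$ is not covered. Only lower bounds are obtained, so other structures may cause a slower decay, and the value $\gamma\approx1.4$ is neither confirmed nor excluded. Residual sets can have measure zero, and the constants $c$ may be too small for the effect to be seen in simulations.

Proposition 1 does not require a large amplitude, so a computer-assisted verification of (N1)–(N3) could extend the bound to moderate parameters. It remains open whether a power-law lower bound holds for a positive measure of parameters, and whether the exponent is universal.
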